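\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\w}{\omega}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\cc}{\mathfrak c}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\cov}{\mathrm{cov}}

\title{Non-meager free sets as images of ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Banakh and Zdomskyy that every meager relation on a Polish space admits a nowhere meager free set. The set is obtained as the image of a free ultrafilter under the map defined by a Cantor scheme.
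\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the existence of free sets that are large in the sense of Baire category. Given a relation $E\subset X^2$, we call a set $B\subset X$ {\em $E$-free} if no pair of distinct points of $B$ belongs to $E$.

By a classical theorem of Mycielski and Kuratowski (see \cite{My}, \cite[19.1]{Ke}), meager relations on non-empty perfect Polish spaces have free Cantor sets. Banakh and Zdomskyy \cite[Theorem~1]{BZ} proved that they also have nowhere meager free sets, and Medini, Repov\v s and Zdomskyy \cite{MRZ} extended this to countably many relations of any finite arities. We shall prove the Banakh--Zdomskyy theorem in the following slightly stronger form. The original statement has $\cof(\M)$ in place of $\non(\M)$.

\begin{theorem}\label{main}
Every meager relation $E\subset X^2$ on a Polish space $X$ admits a nowhere meager $E$-free set $B\subset X$. If the isolated points are not dense in $X$, then for every cardinal $\kappa\in[\non(\M),\cc]$ there is such a set with $|B|=\kappa$.
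\end{theorem}

Here we use the standard terminology:
\begin{itemize}
\item a set $B\subset X$ is {\em nowhere meager} if $B\cap O$ is non-meager in $X$ for all non-empty open $O\subset X$;
\item $\non(\M)$ is the least size of a non-meager subset of $2^\w$;
\item $\cof(\M)$ is the least size of a family of meager subsets of $2^\w$ that is cofinal, under inclusion, among all meager sets.
\end{itemize}
These cardinals do not change if $2^\w$ is replaced by any other non-empty perfect Polish space. Picking a point outside each member of a cofinal family produces a non-meager set. Thus $\non(\M)\le\cof(\M)$, and Theorem~\ref{main} covers all the cardinalities treated in \cite{BZ}.

The proofs in \cite{BZ} and \cite{MRZ} share a common plan. They move the problem to the Cantor cube, where the combinatorial description of meager sets and Talagrand's characterization of meager filters are available. There they build continuum many nowhere meager sets, using an almost disjoint family and continuum many ultrafilters in \cite{BZ}, and an independent family of functions and products of Baire spaces in \cite{MRZ}. The free set is then selected from these sets by diagonalizing against a cofinal family of meager sets. Isolated points are treated separately.

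Our proof needs none of these steps. We run the Mycielski--Kuratowski construction in $X$ itself, but let the open sets shrink only at the digit $1$. The digit $0$ means ``wait'', and by waiting for the right moment a branch can enter any open subset of its current set. Hence the resulting map sends non-meager sets to non-meager sets. Two distinct branches are sent to unrelated points as soon as they have infinitely many common $1$'s. So the image of a free ultrafilter is both non-meager and free. The idea of using ultrafilters to make two points meet their requirements at common levels comes from \cite{BZ}.

Theorem~\ref{main} is proved in Sections~\ref{aux} and~\ref{pf}, using nothing beyond the Baire Theorem and the existence of a free ultrafilter. Section~\ref{many}, which is not needed for that proof, applies the same argument to two questions from \cite{MRZ}.

\section{Some auxiliary results}\label{aux}

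Subsets of $\w$ are identified with points of the compact group $2^\w$, and $[\w]^\w$ stands for the set of infinite ones. For a finite sequence $s\in2^n$ we put $[s]=\{a\in2^\w:a\uhr n=s\}$ and write $s0$, $s1$ for the two extensions of $s$ by one digit.

The following lemma is a variant of the classical symmetry argument, going back to Sierpi\'nski \cite{Si}, which shows that free ultrafilters are not meager. For $\kappa=\cc$ its proof allows us to take $\A=\U$.

\begin{lemma}\label{ultra}
Let $\U$ be a free ultrafilter on $\w$ and $\kappa\in[\non(\M),\cc]$. There is a family $\A\subset\U$ such that for every $s\in2^{<\w}$ the set $\A\cap[s]$ is non-meager in $2^\w$ and has cardinality $\kappa$.
\end{lemma}

\begin{proof}
Take a non-meager set $\mathcal S\subset2^\w$ of cardinality $\kappa$. As $\kappa$ is infinite, we may assume that $\mathcal S$ is closed under complements and finite modifications. Put $\A=\mathcal S\cap\U$, and let $s\in 2^n$. Any element of $\mathcal S$ can be moved into $\A\cap[s]$ by passing to its complement, if necessary, and then changing some of its first $n$ digits. So finitely many translates of $\A\cap[s]$ cover $\mathcal S$. Therefore $\A\cap[s]$ is non-meager and has cardinality $\kappa$.
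\end{proof}

The main step is the construction of the following map.

\begin{proposition}\label{map}
For every meager relation $E\subset X^2$ on a non-empty Polish space $X$ there is a map $f:[\w]^\w\to X$ such that
\begin{enumerate}
\item $(f(a),f(b))\notin E$ whenever $a\ne b$ and $a\cap b$ is infinite;
\item for every non-empty open $O\subset X$ there is $s\in2^{<\w}$ such that $f(a)\in O$ for all infinite $a\in[s]$;
\item $f^{-1}(M)$ is meager in $2^\w$ for every meager $M\subset X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a complete metric on $X$ and dense open sets $W_0\supset W_1\supset\cdots$ in $X^2$ whose intersection misses $E$. Let $(V_n)_{n\in\w}$ list a countable base of non-empty open subsets of $X$, each of them infinitely often. Starting with $U_\emptyset=X$, we choose non-empty open sets $U_s\subset X$, $s\in2^{<\w}$, so that for all $n\in\w$ and $s,t\in2^n$:
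\begin{itemize}
\item[(a)] $U_{s0}=U_s$;
\item[(b)] $\overline{U_{s1}}\subset U_s$ and $\operatorname{diam}U_{s1}\le2^{-n}$;
\item[(c)] if $V_n\subset U_s$, then $U_{s1}\subset V_n$;
\item[(d)] if $s\ne t$, then $U_{s1}\times U_{t1}\subset W_n$.
\end{itemize}
Given the sets $U_s$, $s\in2^n$, first take for $U_{s1}$ small balls satisfying (b) and (c). Then go through the finitely many ordered pairs of distinct $s,t\in2^n$, each time shrinking $U_{s1}$ and $U_{t1}$ so that their product lies in the dense open set $W_n$. Shrinking preserves the conditions already met.

For an infinite $a\subset\w$ the sets $U_{a\uhr n}$ decrease, and (b) applies at every step $n\in a$. By completeness, $\bigcap_{n\in\w}U_{a\uhr n}$ consists of a single point, which we call $f(a)$. Thus $f(a)\in U_s$ whenever $a\in[s]$.

If $a\ne b$ and $a\cap b$ is infinite, then there are arbitrarily large $n\in a\cap b$ with $a\uhr n\ne b\uhr n$. For each of them (d) gives $(f(a),f(b))\in W_n$. Since the sets $W_n$ decrease, this proves (1).

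Next we observe that
\begin{itemize}
\item[$(*)$] for every $s\in2^{<\w}$ and every non-empty open $O\subset U_s$ there is an extension $t$ of $s$ with $U_t\subset O$.
\end{itemize}
Indeed, choose $n\ge|s|$ with $V_n\subset O$ and extend $s$ by zeros to $r\in2^n$. Then $V_n\subset U_s=U_r$ by (a), and so $U_{r1}\subset V_n\subset O$ by (c).

Applying $(*)$ to $s=\emptyset$, we get (2). If $N\subset X$ is nowhere dense, then $(*)$ applied to $O=U_s\setminus\overline N$ shows that every $s$ has an extension $t$ with $[t]\cap f^{-1}(N)=\emptyset$. Hence $f^{-1}(N)$ is nowhere dense, and (3) follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{pf}

We may assume that $X\ne\emptyset$. Let $D$ be the set of isolated points of $X$. The relation $\Delta=\{(x,x):x\in X\setminus D\}$ is closed and nowhere dense in $X^2$, so we may also assume that $\Delta\subset E$. (As in \cite{MRZ}, the diagonal is added only to control the cardinality.) Fix $\kappa\in[\non(\M),\cc]$ and a free ultrafilter $\U$ on $\w$. Take $\A\subset\U$ from Lemma~\ref{ultra} and $f$ from Proposition~\ref{map}, and put
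$$B=f(\A).$$
Any two members of $\U$ have infinite intersection, so $B$ is $E$-free by (1).

Given a non-empty open set $O\subset X$, choose $s$ as in (2). Then $f^{-1}(B\cap O)$ contains the non-meager set $\A\cap[s]$, and so $B\cap O$ is non-meager by (3). Thus $B$ is nowhere meager.

If $D$ is not dense, take $O=X\setminus\overline D$ and the corresponding $s$. For distinct $a,b\in\A\cap[s]$ we have $f(a)\notin D$ and, by (1), $(f(a),f(b))\notin\Delta$, whence $f(a)\ne f(b)$. Therefore $\kappa=|\A\cap[s]|\le|B|\le|\A|=\kappa$. \qed

\begin{remark}
{\rm The bound $\non(\M)$ is optimal. Indeed, if $D$ is not dense, then every nowhere meager subset of $X$ meets the perfect Polish space $X\setminus\overline D$ in a non-meager set.}
\end{remark}

\section{Families of relations}\label{many}

For $E\subset X^k$ with $k\ge1$, a set $B$ is {\em $E$-free} if $E$ contains no $k$-tuple of pairwise distinct points of $B$. Let $\cov(\M)$ be the least number of meager sets covering $2^\w$. We shall use the standard fact \cite[Theorem~7.13]{Bl} that for fewer than $\cov(\M)$ dense subsets of a countable poset there is a filter meeting all of them.

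Medini, Repov\v s and Zdomskyy asked whether their theorem holds for fewer than $\cov(\M)$ relations, and whether $\cof(\M)$ can be replaced in it by $\non(\M)$; see Questions~1 and~2 in the arXiv version of \cite{MRZ}. Both answers are affirmative.

\begin{theorem}
Let $\E$ be a family of fewer than $\cov(\M)$ meager relations of finite arities on a Polish space $X$. Then some nowhere meager set $B\subset X$ is $E$-free for all $E\in\E$. If the isolated points are not dense in $X$, then $|B|$ can be any prescribed cardinal in $[\non(\M),\cc]$.
\end{theorem}

\begin{proof}
Let $X\ne\emptyset$. Since $\cov(\M)$ is uncountable, we may assume that all members of $\E$ are nowhere dense and that $\Delta\in\E$. Fix a complete metric and sets $V_n$ as before, with $V_0=X$. Let $P$ be the countable poset, ordered by extension, of all finite systems $(U_s)_{|s|\le m}$ of sets from $\{V_n:n\in\w\}$ that satisfy $U_\emptyset=X$ and (a)--(c) for $n<m$. Call a number $n<m$ {\em good} for $E\subset X^k$ if $U_{s_11}\times\dots\times U_{s_k1}$ misses $E$ for all pairwise distinct $s_1,\dots,s_k\in2^n$.

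Let $\F\subset\E$ be finite. By finitely many shrinkings, as in the proof of Proposition~\ref{map}, any system $(U_s)_{|s|\le m}$ in $P$ extends by one level so that $m$ becomes good for all $E\in\F$. Hence for each $l\in\w$ the systems in which some $n\ge l$ is good for all $E\in\F$ form a dense subset of $P$. Take a filter meeting these dense sets for all $\F$ and $l$. Its union is a system $(U_s)_{s\in2^{<\w}}$ satisfying (a)--(c), in which any finitely many of the sets $L_E=\{n:n\text{ is good for }E\}$, $E\in\E$, have infinite intersection. Choose a free ultrafilter $\U$ containing all the sets $L_E$.

The map $f$ defined by this system has properties (2) and (3), whose proofs did not use (d). Given a $k$-ary $E\in\E$ and pairwise distinct $a_1,\dots,a_k\in\U$, pick $n\in L_E\cap a_1\cap\dots\cap a_k$ so large that the sequences $a_i\uhr n$ are pairwise distinct. As $n$ is good for $E$, we get $(f(a_1),\dots,f(a_k))\notin E$. With this in place of (1), the argument of Section~\ref{pf} shows that $B=f(\A)$ is as required, where $\A\subset\U$ is given by Lemma~\ref{ultra}.
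\end{proof}

\end{document}
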